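# The exact range of the Askey–Gasper inequality: a proof of Gasper's conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all real $\alpha$ and $\beta>-1$ for which the sums $\sum_{k=0}^n P_k^{(\alpha,\beta)}(x)/P_k^{(\beta,\alpha)}(1)$ are nonnegative on $[-1,1]$ for every $n$. In the open case $-1<\alpha<1/2$, the boundary is the Askey–Szegő curve, as Gasper conjectured in 1977. The proof uses no machine computation.

## 1. Introduction

For $\beta>-1$ put
$$S_n(x)=S_n^{(\alpha,\beta)}(x)=\sum_{k=0}^n\frac{P_k^{(\alpha,\beta)}(x)}{P_k^{(\beta,\alpha)}(1)} .$$
The Askey–Gasper inequality is the statement
$$S_n(x)\ge 0\qquad(-1\le x\le 1,\ n=0,1,2,\dots).\tag{J}$$
It contains Fejér's inequalities for sine and Legendre sums and the Fejér–Jackson inequality [1]. Its case $\beta=0$ was used in de Branges' proof of the Bieberbach conjecture.

For $\alpha>-1$ and $\beta<\alpha+1$, a limiting case of (J) is
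$$\int_0^X t^{-\beta}J_\alpha(t)\,dt\ge0\qquad(X>0).\tag{B}$$
This fails if $\beta<-1/2$. Let $j_1<j_2$ be the first two positive zeros of $J_\alpha$. For $-1<\alpha<1/2$, the equation
$$\int_0^{j_2}t^{-\beta}J_\alpha(t)\,dt=0$$
has a unique root $\beta(\alpha)\in(-1/2,\alpha+1)$, and (B) holds if and only if $\beta\ge\beta(\alpha)$. This is due to Makai [16] and Askey and Steinig [4]; see also [9, Theorems A and B].

### Previous results

- Askey and Gasper [3] proved (J) for $\beta\ge0$, $\alpha+\beta\ge-2$.
- Gasper [12] proved (J) for $\beta\ge-1/2$, $\alpha+\beta\ge0$. He proposed [12, p. 444] that the remaining boundary, for $-1<\alpha<1/2$, is the curve $\beta=\beta(\alpha)$. See also Askey [2].
- Brown, Koumandos and Wang [6, 7] confirmed this on the lines $\alpha=-1/2$ and $\alpha=\beta$, that is, at two points of the curve. Dimitrov and Merlo [10] gave numerical evidence for the conjecture.
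- For the Bessel problem, Cho, Chung and Yun [9] proved $\beta(\alpha)\le-(\alpha+1)/3$. Castillo and Yakubovich [8] recently proved that $\beta(\alpha)$ is convex. They point out that their theorem does not give Gasper's assertion about the finite sums.

To my knowledge, (J) was not known at any other point of the curve with $-1<\alpha<1/2$.

### New results

**Theorem 1 (Gasper's conjecture).** *Let $-1<\alpha<1/2$ and $\beta>-1$. Then (J) holds if and only if $\beta\ge\beta(\alpha)$. If $\beta(\alpha)\le\beta<-\alpha$, then $S_n(x)>0$ for $-1<x\le1$ and all $n$.*

Together with [3, 12], this completes the classification.

**Corollary 2.** *Let $\alpha\in\mathbb R$ and $\beta>-1$. Then (J) holds if and only if*
$$\beta\ge\begin{cases}\max(0,-\alpha-2),&\alpha\le-1,\\ \beta(\alpha),&-1<\alpha<1/2,\\ -1/2,&\alpha\ge1/2.\end{cases}$$
*In particular, (J) holds whenever $\alpha>-1$ and $\beta\ge\max\{-1/2,\,-(\alpha+1)/3\}$.*

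### Method

The starting point is the idea of Cho, Chung and Yun [9]. When a ${}_1F_2$ is expanded in squares of Bessel functions with Saalschützian coefficients, the first nontrivial coefficient can control the signs of all the others. This gives (B) on the line $\beta=-(\alpha+1)/3$. Bateman's integral then reduces Theorem 1 to the thin region between that line and the curve (§2).

In that region we transfer (B) to a class of perturbed Bessel equations (§3) and write $S_n$ as an integral involving a single Jacobi polynomial (§4). After bounding this polynomial (§5), we treat $x\ge-1/3$ in §6 and $x\le-1/3$ in §7. The slope $1/3$ from [9] enters again in the estimates of §6.

### Notation

We write $F={}_2F_1$, $y=(1+x)/2$, $z=1-y$, and
$$\mu=-\beta,\qquad \delta=\beta+\tfrac12,\qquad b=\beta+1,\qquad \varepsilon=\tfrac12-\alpha,$$
$$s=\alpha+\beta+1,\qquad a=\tfrac12(\alpha-\beta+1),\qquad A=\tfrac14-\alpha^2=\varepsilon(1-\varepsilon).$$
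Then
$$\mu+\delta=\tfrac12,\qquad 1-s=\varepsilon-\delta,\qquad 1-a=\tfrac12(\varepsilon+\delta),\qquad a+\beta=\tfrac s2,$$
and
$$S_n(x)=\sum_{k=0}^n(-1)^kR_k(y),\qquad R_k(y)=F(-k,k+s;b;y).\tag{1}$$

## 2. Reduction to a thin region

The next result is from [9]. A correction to the proof of a lemma there, which leaves the statements unchanged, is reported in [8, §1]. For completeness we prove the case we need, by a variant of the method of [9].

**Proposition 3 (Cho–Chung–Yun).** *If $-1<\alpha<1/2$, then $\beta(\alpha)\le-(\alpha+1)/3$.*

*Proof.* Take $\beta=-(\alpha+1)/3$ and $2\nu=\alpha+\frac12$. Then $0<\delta<\frac12$, $a=1-2\delta$ and $2\nu=1-3\delta$. The integral in (B) is a positive multiple of ${}_1F_2(a;\alpha+1,a+1;-X^2/4)$. By Gasper's expansion [11, (3.1)], it is therefore a positive multiple of
$$J_\nu^2(X/2)+\sum_{n\ge1}C_n\,\frac{2n+2\nu}{n+2\nu}\,\frac{(2\nu+1)_n}{n!}\,J_{\nu+n}^2(X/2),$$
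where
$$C_n={}_4F_3\!\left[\begin{matrix}-n,\ n+2\nu,\ \nu+1,\ a\\ \nu+\frac12,\ \alpha+1,\ a+1\end{matrix};1\right].$$
This series is Saalschützian, so Whipple's transformation [5, §7.2] gives
$$C_n=\frac{(-\delta)_n(\frac12)_n}{(\alpha+1)_n(a+1)_n}\,W_n,\qquad W_n={}_4F_3\!\left[\begin{matrix}-n,\ n+2\nu,\ -\frac12,\ \frac\delta2\\ \nu+\frac12,\ \frac12,\ -\delta\end{matrix};1\right].$$
Here $W_0=1$ and $W_1=0$. The recurrence for Wilson polynomials [15, §9.1] reads
$$(n+2\nu)(n-\delta)(n+\tfrac12)(W_{n+1}-W_n)=n(n+a)(n+\alpha)(W_n-W_{n-1})+\delta(n+\nu)W_n .$$
Its three coefficients are positive for $n\ge1$. By induction, $W_n$ is strictly decreasing. Hence $C_1=0$ and $C_n>0$ for $n\ge2$, so (B) holds. ∎

Sections 3–7 prove the following theorem.

**Theorem 4.** *Suppose that*
$$-1<\alpha<\tfrac12,\qquad \beta(\alpha)\le\beta\le-\tfrac13(\alpha+1).\tag{H}$$
*Then $S_n(x)>0$ for $-1<x\le1$ and all $n$.*

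*Proof of Theorem 1 from Theorem 4.* We use Bateman's integral, as in [1, 3]. Let $\alpha+\beta=\alpha_0+\beta_0$ and $\beta>\beta_0>-1$. Termwise integration in (1) gives
$$S_n^{(\alpha,\beta)}(2y-1)=\frac1{\mathrm B(\beta_0+1,\beta-\beta_0)}\int_0^1t^{\beta_0}(1-t)^{\beta-\beta_0-1}S_n^{(\alpha_0,\beta_0)}(2yt-1)\,dt.\tag{2}$$

Let $\beta\ge\beta(\alpha)$. If $\alpha+\beta\ge0$, Gasper's theorem applies. If $\beta\le-(\alpha+1)/3$, Theorem 4 applies. In the remaining case, $0<s<1$ and $\beta>-s/2$. The point $(\alpha_0,\beta_0)=(\frac32s-1,-\frac12s)$ satisfies (H) by Proposition 3, so Theorem 4 and (2) give the result.

Necessity is classical. For $\alpha>-1$ and $-1<\beta<\alpha+1$, the Mehler–Heine formula [19, Theorem 8.1.1] and dominated convergence give
$$\lim_{n\to\infty}(X/n)^{2a}S_n\bigl(\cos(X/n)\bigr)=2^\alpha\Gamma(\beta+1)\int_0^Xt^{-\beta}J_\alpha(t)\,dt .$$
So (J) implies (B). ∎

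*Proof of Corollary 2.* For $\alpha\ge1/2$, use [12] and the implication (J)$\Rightarrow$(B). For $-1<\alpha<1/2$, use Theorem 1. The last assertion then follows from Proposition 3.

Let $\alpha\le-1$. Sufficiency is in [3]. Since $S_1=(s+1)y/b$, the condition $\alpha+\beta\ge-2$ is necessary. Suppose that it holds and that $\beta<0$.

If $\alpha<-1$, then $-1<\alpha+1<0$. All terms of $S_n(1)=\sum_{k\le n}(\alpha+1)_k/(\beta+1)_k$ except the first are negative. The series either diverges to $-\infty$ or, when $\beta>\alpha+1$, has the sum $\beta/(\beta-\alpha-1)<0$. So (J) fails.

If $\alpha=-1$, then by (2), (J) would also hold at $(-1+\beta/2,\beta/2)$. We have just excluded this. ∎

**From now on we assume (H).** Thus (B) holds, and
$$0<\varepsilon<\tfrac32,\qquad 0<\delta\le\varepsilon/3,\qquad 0<\mu<\tfrac12,\qquad 0<a<1,\qquad A>-\tfrac34 .$$

## 3. A transfer principle

We first show that (B), a statement about $J_\alpha$, controls the other solutions of Bessel's equation. For $c>0$, let $v_c$ solve
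$$v''+(1+At^{-2})v=0,\qquad v(c)=0,\qquad v'(c)=-1 .$$
Let $c^+$ be the next zero of $v_c$. Let $c^-$ be the preceding positive zero, or $0$ if there is none.

**Lemma 5.** *If $c\ge j_1$, then $\int_{c^-}^{c^+}t^{-\delta}v_c(t)\,dt\ge0$.*

*Proof.* Introduce the modulus and phase
$$M(t)=\Bigl[\frac{\pi t}2\bigl(J_\alpha^2(t)+Y_\alpha^2(t)\bigr)\Bigr]^{1/2},\qquad \psi(t)=\int_0^tM(u)^{-2}\,du .$$
The function $M$ depends only on $|\alpha|$ and tends to $1$ at infinity. Near $0$ it is comparable to $t^{1/2-|\alpha|}$, or to $t^{1/2}|\log t|$ if $\alpha=0$. So $\psi$ maps $(0,\infty)$ onto itself, and $t^{-\delta}M$ is integrable at $0$. We have
$$v_c(t)=M(c)M(t)\sin\bigl(\psi(c)-\psi(t)\bigr).$$
Define $f(\psi(t))=t^{-\delta}M(t)^3$, and put $f=0$ on $(-\infty,0]$. Then $f$ is locally integrable, and the integral in the lemma equals $M(c)I(\psi(c))$, where
$$I(p)=\int_{p-\pi}^{p+\pi}f(q)\sin(p-q)\,dq=\int_0^\pi\bigl[f(p-u)-f(p+u)\bigr]\sin u\,du .$$

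*Step 1: there is $p_0\ge0$ such that $f$ increases strictly on $(0,p_0)$ and decreases strictly on $(p_0,\infty)$.*

If $|\alpha|\ge\frac12$, then $M$ is nonincreasing [20, §13.74], and we take $p_0=0$. If $|\alpha|<\frac12$, we use [13, 6.518]:
$$J_\alpha^2(t)+Y_\alpha^2(t)=\frac{8\cos\pi\alpha}{\pi^2}\int_0^\infty K_{2\alpha}(2t\sinh u)\,du .$$
Put $t=e^\tau$ and $\sinh u=e^r$, and insert $K_\nu(w)=\frac12\int_{\mathbb R}e^{-w\cosh\sigma+\nu\sigma}d\sigma$. The right side becomes a positive constant times
$$\iint_{\mathbb R^2}\exp\bigl(-e^{\tau+r+\sigma}-e^{\tau+r-\sigma}+2\alpha\sigma\bigr)\,(1+e^{-2r})^{-1/2}\,dr\,d\sigma .$$
The integrand is log-concave in $(\tau,r,\sigma)$, and marginals of log-concave functions are log-concave (Prékopa [18]). Hence $t^{-\delta}M(t)^3$ is a log-concave function of $\log t$. It is also positive and analytic, and it tends to $0$ as $t\to\infty$. This proves Step 1.

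*Step 2: if $p_1>0$ and $I(p_1)\ge0$, then $I(p)\ge0$ for all $p\ge p_1$.*

We use the argument that log-concave kernels preserve unimodality (Ibragimov [14]). By Step 1, $I(p)<0$ for $0<p\le p_0-\pi$, and $I(p)>0$ for $p\ge p_0+\pi$.

Let $h(u)=1+\cos u$ for $|u|<\pi$, and $h(u)=0$ otherwise. For $0<\ell<\sup f$, the set $\{f>\ell\}$ is an interval with endpoints $l_\ell\le p_0\le r_\ell$. For $|p-p_0|<\pi$, Fubini's theorem gives
$$\frac{I(p)}{h(p-p_0)}=\int_0^{\sup f}\left[\frac{h(p-r_\ell)}{h(p-p_0)}-\frac{h(p-l_\ell)}{h(p-p_0)}\right]d\ell .$$
Since $h$ is log-concave, the first quotient in the bracket is nondecreasing in $p$ and the second is nonincreasing. So the left side is nondecreasing, which proves Step 2.

Finally, $v_{j_1}$ is a positive multiple of $\sqrt t\,J_\alpha(t)$. So (B) with $X=j_2$ says that $I(\psi(j_1))\ge0$, and Step 2 applies. ∎

The next proof compares consecutive arches in the manner of Sturm and Makai.

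**Proposition 6.** *Let $Q$ be continuous, positive and nondecreasing on $[0,X]$. Let $Z$ solve*
$$Z''+\bigl(A\xi^{-2}+Q(\xi)\bigr)Z=0\qquad(0<\xi\le X).$$
*Assume that $Z(\xi)=\xi^{\alpha+1/2}g(\xi^2)$ near $0$, with $g$ analytic and $g(0)>0$. Then for every continuous, nonnegative, nonincreasing $w$ on $[0,X]$,*
$$\int_0^Xw(\xi)\,\xi^{-\delta}Z(\xi)\,d\xi\ge0 .$$

*Proof.* Extend $Q$ by the constant $Q(X)$ and continue $Z$ to $(0,\infty)$. Let $\xi_1<\xi_2<\cdots$ be its positive zeros, and put $\xi_0=0$. It suffices to prove that
$$\int_{\xi_{i-1}}^{\xi_{i+1}}\xi^{-\delta}Z\,d\xi\ge0\qquad(i\text{ odd}).\tag{3}$$
Indeed, the local minima of $\int_0^u\xi^{-\delta}Z\,d\xi$ occur at $u=\xi_2,\xi_4,\dots$. So (3) makes this primitive nonnegative, and the second mean value theorem inserts $w$.

Put $\kappa_i=\sqrt{Q(\xi_i)}$. We claim that $\kappa_1\xi_1\ge j_1$. Otherwise $V=\sqrt\xi\,J_\alpha(\kappa_1\xi)$ is positive on $(0,\xi_1]$. The Wronskian $\mathcal W=Z'V-ZV'$ is $O(\xi^{2\alpha+2})$ at $0$, and $\mathcal W'=(\kappa_1^2-Q)ZV\ge0$ on $(0,\xi_1)$. This contradicts $\mathcal W(\xi_1)=Z'(\xi_1)V(\xi_1)<0$. Since $Q$ is nondecreasing, it follows that $\kappa_i\xi_i\ge j_1$ for all $i\ge1$.

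Now fix an odd $i$. Put $\kappa=\kappa_i$, $c=\kappa\xi_i$ and
$$V(\xi)=\kappa^{-1}|Z'(\xi_i)|\,v_c(\kappa\xi).$$
Then $V''+(A\xi^{-2}+\kappa^2)V=0$, and $V$ has the same value and slope as $Z$ at $\xi_i$. The Wronskian $\mathcal W=Z'V-ZV'$ satisfies $\mathcal W(\xi_i)=0$ and $\mathcal W'=(\kappa^2-Q)ZV$.

On either side of $\xi_i$, as long as neither function has vanished again, this gives $\mathcal W\le0$. So $Z/V$ is nonincreasing there, with limit $1$ at $\xi_i$. Thus $Z\ge V>0$ on the left, and $0>Z\ge V$ on the right. Consequently $\xi_{i-1}\le c^-/\kappa$ and $\xi_{i+1}\le c^+/\kappa$, and
$$\int_{\xi_{i-1}}^{\xi_{i+1}}\xi^{-\delta}Z\,d\xi\ \ge\ \int_{c^-/\kappa}^{c^+/\kappa}\xi^{-\delta}V\,d\xi .$$
The right side is nonnegative by Lemma 5. ∎

We shall apply Proposition 6 to the functions
$$v(\theta)=\sin^{\alpha+1/2}\theta\,\cos^{\gamma+1/2}\theta\;P_n^{(\alpha,\gamma)}(\cos2\theta),\qquad 0<\theta<\pi/2.\tag{4}$$
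By [19, (4.24.2)], they satisfy
$$v''+\Bigl[(2n+\alpha+\gamma+1)^2+A\csc^2\theta+(\tfrac14-\gamma^2)\sec^2\theta\Bigr]v=0.\tag{5}$$

The function $\chi(\theta)=\csc^2\theta-\theta^{-2}=\sum_{k\ge0}d_k\theta^{2k}$ has positive coefficients, and
$$\sec^2\theta=4\chi(2\theta)-\chi(\theta)=\sum_{k\ge0}(4^{k+1}-1)d_k\theta^{2k}.$$
For $0\le c\le1$, put $\chi_c(\theta)=\chi(\theta)-c^2\chi(c\theta)$, so that $\chi_0=\chi$. On $(0,\pi/2)$ we have
$$0\le\chi_c\le\tfrac13\sec^2\theta,\qquad 0\le\chi_c'\le\tfrac1{15}(\sec^2\theta)',\qquad \frac1\theta-\cot\theta\le\tfrac13\tan\theta.\tag{6}$$
The first two follow by comparing coefficients. The third is the integral of the first with $c=0$.

The case $n=1$ of (4) gives a bound in the opposite direction to Proposition 3.

**Lemma 7.** *We have $3\delta\le\varepsilon\le4\delta$ and $0<s<1$. Consequently*
$$2\delta\le1-a\le\tfrac52\delta,\qquad a\le2\mu,\qquad 1-s\le3\delta,\qquad A\ge-2\delta.\tag{7}$$

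*Proof.* Take $n=1$ in (4), with $\gamma=\frac12$ if $\varepsilon\le1$ and $\gamma=\frac13$ if $\varepsilon>1$. Then (5) has the form required in Proposition 6, with
$$Q=(\alpha+\gamma+3)^2+A\chi+(\tfrac14-\gamma^2)\sec^2\theta,\qquad Q(0)>0.$$
In the first case $Q$ is nondecreasing because $A\ge0$. In the second case it is nondecreasing by (6), because $\frac14-\frac19>\frac34\cdot\frac1{15}$.

By (6), the weight $w=(\theta\cos^{1/3}\theta/\sin\theta)^\delta$ is nonincreasing. Apply Proposition 6, let $X\to\pi/2$, and substitute $t=\sin^2\theta$. With $r=\frac\gamma2+\frac34+\frac\delta6$, we obtain
$$\int_0^1t^{a-1}(1-t)^{r-1}\bigl[(\alpha+1)(1-t)-(\gamma+1)t\bigr]dt\ge0 .$$
This says $(\gamma+1)a\le(\alpha+1)r$. Since $2a=\alpha+1+\mu$, it is equivalent to
$$(\gamma+1)\mu\le(\alpha+1)\bigl(\tfrac12+\tfrac\delta3\bigr).\tag{8}$$

For $\gamma=\frac12$, (8) reads $\varepsilon(1+\frac23\delta)\le4\delta$. For $\gamma=\frac13$, it gives $\mu\le(\alpha+1)/2$, that is, $4\delta\ge2\varepsilon-1$; and $2\varepsilon-1>\varepsilon$ in this case. So $\varepsilon\le4\delta$ in both cases.

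Inequality (8) also gives $\mu<\alpha+1$, that is, $s>0$. We have $s<1$ because $\varepsilon>\delta$. The bounds (7) follow from the relations in §1 and $A>-\varepsilon/2$. ∎

**Proof of Theorem 4 for $n\le3$.** We have $S_0=1$, $S_1=(s+1)y/b$, and
$$S_2=1-\frac{s+3}b\,y+\frac{(s+2)(s+3)}{b(b+1)}\,y^2,$$
$$S_3=\frac{(s+3)y}b\left[2-\frac{2(s+5)}{b+1}\,y+\frac{(s+4)(s+5)}{(b+1)(b+2)}\,y^2\right].$$
The two quadratics have negative discriminant exactly when $b(3s+5)>s+3$ and $b(s+3)>2$, respectively. These conditions are $\delta(3s+5)>\frac12(1-s)$ and $\delta(s+3)>\frac12(1-s)$. Both follow from $s>0$ and $1-s\le3\delta$. ∎

**From now on $n\ge4$ is fixed.**

## 4. An integral formula for $S_n$

Define
$$T_m(y)=F(-m,m+s-1;b;y),\qquad U(y)=(-1)^{n+1}T_{n+1}(y),\qquad D(z)=1-U(1-z),$$
$$H(z)=2z^a(1-z)^\beta S_n(1-2z).$$
Since $S_n(1)=\sum_{k\le n}(\alpha+1)_k/(b)_k>0$, it remains to prove that $H>0$ on $(0,1)$.

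**Lemma 8.** *For $0<z<1$,*
$$H(z)=\int_0^zt^{a-1}\frac d{dt}\bigl[(1-t)^\beta D(t)\bigr]dt,\tag{9}$$
$$H(z)=z^{a-1}(1-z)^\beta D(z)-(1-a)\int_z^1t^{a-2}(1-t)^\beta D(t)\,dt.\tag{10}$$

*Proof.* With $\vartheta=y\,d/dy$, we have
$$\bigl[2(\vartheta+\beta)-y(2\vartheta+s)\bigr]R_k=(\vartheta+\beta)(T_k+T_{k+1}).$$
Indeed, both sides have constant term $2\beta$, and for $j\ge1$ the coefficient of $y^j$ on both sides is
$$\frac{(-k)_{j-1}(k+s)_{j-1}}{j!\,(b)_{j-1}}\,\bigl[j(s-2)-2(k+1)(k+s-1)\bigr].$$
Multiply the identity by $-z^{a-1}y^{\beta-1}$ and use $a+\beta=s/2$. This gives
$$\frac d{dz}\bigl[2z^ay^\beta R_k\bigr]=z^{a-1}\frac d{dz}\bigl[y^\beta(T_k+T_{k+1})\bigr].$$
The sum $\sum_{k=0}^n(-1)^k(T_k+T_{k+1})$ telescopes to $1-U$. Since $H(0)=0$, (9) follows.

The two sides of (10) have the same derivative, so their difference is constant. Each side is $y^\beta$ times a function analytic at $y=0$. Since $\beta$ is not an integer, the constant is zero. ∎

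## 5. The polynomial $U$

Write $T=T_{n+1}$, and put
$$\lambda=(n+1)(n+s),\qquad \lambda_1=n(n+s+1),\qquad \rho=\frac1{2b}=\frac1{1+2\delta}.$$
The hypergeometric equation for $T$ is
$$yzT''+(b-sy)T'+\lambda T=0.\tag{11}$$
The polynomial
$$G(y)=-T'(y)=\frac\lambda b\,F(-n,n+s+1;b+1;y)$$
is a positive multiple of $P_n^{(b,\alpha)}(1-2y)$. So it has $n$ simple zeros $y_1<\dots<y_n$ in $(0,1)$. Also,
$$D'(z)=(-1)^nG(1-z)\ \text{ is a positive multiple of }\ P_n^{(\alpha,b)}(1-2z).\tag{12}$$

**Lemma 9.**

1. *$y_1<1/3$.*
2. *$|U|<1$ on $(0,1]$, and $|U|\le\rho$ on $[y_1,1]$.*
3. *If $U$ has a local maximum at $y_*\in(0,\frac12]$, then $\int_0^{y_*}y^\beta(1-y)^{a-2}U(y)\,dy\ge0$.*

*Proof.* (1) The first two coefficients of $G(y)/G(0)=\prod_j(1-y/y_j)$ give
$$\frac1{y_1}\ge\frac{\sum y_j^{-2}}{\sum y_j^{-1}}=\frac{\lambda_1}{b+1}-\frac{(n-1)(n+s+2)}{b+2}>\frac{\lambda_1}{(b+1)(b+2)}>\frac{20}6 .$$

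(2) Put $y=\sin^2(\phi/2)$ for $0\le\phi\le\pi$, and let dots denote $d/d\phi$. Let $f=-\dot T=\sqrt{yz}\,G$. Equation (11) becomes
$$\dot f=\lambda T-\bigl(\delta+(1-s)y\bigr)G.\tag{13}$$
Hence
$$\frac d{d\phi}(\lambda T^2+f^2)=-2\bigl(\delta+(1-s)y\bigr)\sqrt{yz}\,G^2 .$$
So the Sonin function $\lambda T^2+f^2$ is strictly decreasing. This gives $|T|<1$ on $(0,1]$ and $|T|\le|T(y_1)|$ on $[y_1,1]$.

It remains to bound $|T(y_1)|$. Let $\phi_1$ correspond to $y_1$. Then $f>0$ on $(0,\phi_1)$, and $f$ vanishes at both ends. Differentiating (13) gives $\ddot f+Kf=0$ on this interval, where
$$K=\lambda+1-s-\bigl(\delta+(1-s)y\bigr)\sum_{j=1}^n\frac1{y_j-y}$$
is decreasing.

Let $\sigma=\sin(\pi\phi/\phi_1)$. The Wronskian $\mathcal W=\dot f\sigma-f\dot\sigma$ vanishes at $0$ and $\phi_1$, and
$$\dot{\mathcal W}=\bigl((\pi/\phi_1)^2-K\bigr)f\sigma .$$
The first factor is increasing, so $\dot{\mathcal W}$ is first negative and then positive. Therefore $\mathcal W\le0$, and $f/\sigma$ is nonincreasing. Comparing its limits at the two ends gives $|\dot f(\phi_1)|\le\dot f(0)$. By (13),
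$$\dot f(\phi_1)=\lambda T(y_1),\qquad \dot f(0)=\lambda(1-\delta/b)=\lambda\rho .$$
So $|T(y_1)|\le\rho$.

(3) Put $g=U'$ and $L=-y^{b+1}z^{\alpha+1}g'$, with primes denoting $d/dy$. Equation (11) and its derivative give
$$(y^bz^\alpha g)'=-\lambda y^\beta z^{\alpha-1}U,\qquad L'=\lambda_1y^bz^\alpha g .$$
It follows that
$$\bigl(L^2+\lambda_1y^{2b+1}z^{2\alpha+1}g^2\bigr)'=\lambda_1\bigl(y^{2b+1}z^{2\alpha+1}\bigr)'g^2 .$$
This is nonnegative on $(0,\frac12]$, since $2b+1>2>2\alpha+1$. At $y_*$ we have $g=0$ and $L\ge0$. Hence $L(y)\le L(y_*)$ on $[0,y_*]$.

Now $a-2=\alpha-1-s/2$. Let $h(y)=(1-y)^{-s/2-1}$, which is increasing, with $h(0)=1$. Two integrations by parts give
$$\begin{aligned}\lambda\int_0^{y_*}y^\beta z^{a-2}U\,dy&=-\int_0^{y_*}z^{-s/2}(y^bz^\alpha g)'\,dy=\frac s{2\lambda_1}\int_0^{y_*}hL'\,dy\\&=\frac s{2\lambda_1}\left[L(y_*)+\int_0^{y_*}\bigl(L(y_*)-L(y)\bigr)h'(y)\,dy\right]\ge0 .\end{aligned}$$
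This proves (3). ∎

## 6. Positivity for $0<z\le2/3$

Define
$$\omega(t)=1-\omega_1t-\omega_2t^2,\qquad \omega_1=\tfrac32\delta,\qquad \omega_2=\tfrac32\mu\delta .$$
On $[0,\frac23]$ we have $\omega>0$ and $1/\omega\ge1+\frac32\delta t$. Since $2\mu+\frac32\delta=1-\frac12\delta\ge\frac34$, it follows that
$$-\frac{\omega'(t)}{\omega(t)}\ge\tfrac32\delta(1+2\mu t)\bigl(1+\tfrac32\delta t\bigr)\ge\tfrac32\delta\bigl(1+\tfrac34t\bigr).\tag{14}$$

**Lemma 10.** *For $0<z\le\frac23$, we have $\int_0^z\omega(t)\,t^{a-1}D'(t)\,dt\ge0$.*

*Proof.* Put $t=\sin^2\theta$. Then $0\le\theta\le\arctan\sqrt2=0.955\ldots$. In this range,
$$\sec^2\theta\le3,\qquad \tan\theta\le\tfrac32\theta,\qquad(\sec^2\theta)'\le9\theta.\tag{15}$$
Let $v$ be the function (4) with $\gamma=b$. By (12), our integral is a positive multiple of
$$\int_0^{\arcsin\sqrt z}\omega(\sin^2\theta)\,(\sin\theta\cos\theta)^{-\delta}\,v(\theta)\,d\theta.\tag{16}$$

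Make the Liouville transformation
$$c=\frac{\sqrt\delta}3,\qquad \xi=\frac{\sin c\theta}c,\qquad Z(\xi)=(\cos c\theta)^{1/2}\,v(\theta).$$
It takes an equation $v''+Pv=0$ to
$$Z_{\xi\xi}+\sec^2(c\theta)\bigl(P+\tfrac12c^2+\tfrac34c^2\tan^2c\theta\bigr)Z=0 .$$
Since $b^2-\frac14=\delta(1+\delta)$, equation (5) becomes $Z_{\xi\xi}+(A\xi^{-2}+Q)Z=0$, where $Q=q(\theta)\sec^2c\theta$ and
$$q=(2n+s+1)^2+A\chi_c(\theta)-\delta(1+\delta)\sec^2\theta+(A+\tfrac12)c^2+\tfrac34c^2\tan^2c\theta .$$
Near $0$, $Z$ has the form required in Proposition 6. The integral (16) becomes $\int_0^X w\,\xi^{-\delta}Z\,d\xi$, where $X$ corresponds to $z$ and
$$w=\omega(\sin^2\theta)\left(\frac\xi{\sin\theta\cos\theta}\right)^{\delta}(\cos c\theta)^{-3/2}>0.$$
We check the two monotonicity hypotheses.

*$Q$ is positive and nondecreasing.* By $n\ge4$, (6), (7) and (15),
$$q\ge81-\tfrac34-\tfrac94-\tfrac14>77,\qquad q'\ge-\bigl(\tfrac2{15}+\tfrac32\bigr)\delta\,(\sec^2\theta)'\ge-15\,\delta\theta .$$
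Therefore
$$\cos^2(c\theta)\,\frac{dQ}{d\theta}=q'+2cq\tan c\theta\ge\Bigl(\frac{154}9-15\Bigr)\delta\theta\ge0 .$$

*$w$ is nonincreasing.* We have
$$\frac{d\log w}{d\theta}=2\sin\theta\cos\theta\,\frac{\omega'(t)}{\omega(t)}+\delta\,(c\cot c\theta-\cot\theta+\tan\theta)+\tfrac32c\tan c\theta .$$
Use (14), (6), $c\cot c\theta\le1/\theta$ and $\tan c\theta\le c\tan\theta$. These give
$$\frac{d\log w}{d\theta}\le\delta\tan\theta\,\Bigl[-3(1-t)\bigl(1+\tfrac34t\bigr)+\tfrac43+\tfrac16\Bigr].$$
The function $3(1-t)(1+\frac34t)$ decreases for $t\ge0$ and equals $\frac32$ at $t=\frac23$. So the bracket is nonpositive.

Proposition 6 now gives the lemma. ∎

**Proposition 11.** *$H(z)>0$ for $0<z\le\frac23$.*

*Proof.* Write $(1-t)^\beta=\sum_{k\ge0}m_kt^k$, where $m_k=(\mu)_k/k!>0$. Put $\omega_k=0$ for $k\ge3$. For $k\ge1$ let
$$p_k=k+a-1>0,\qquad E_k=\int_0^zt^{p_k-1}D(t)\,dt .$$
Integration by parts gives
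$$\int_0^zt^{a-1}(t^kD)'\,dt=z^{p_k}D(z)+(1-a)E_k,\qquad \int_0^zt^{p_k}D'\,dt=z^{p_k}D(z)-p_kE_k .$$
By Lemma 9(1) and (2), $1-\rho\le D\le1+\rho$ on $[0,\frac23]$. Hence $E_k>0$ and
$$z^{p_k}D(z)\ge\frac{1-\rho}{1+\rho}\,p_kE_k=\frac\delta{1+\delta}\,p_kE_k .$$

Expand (9) termwise and subtract the integral of Lemma 10. The terms with $k=0$ cancel, and we get
$$\begin{aligned}H(z)-\int_0^z\omega\,t^{a-1}D'\,dt&=\sum_{k\ge1}\Bigl[(m_k+\omega_k)z^{p_k}D(z)+\bigl((1-a)m_k-p_k\omega_k\bigr)E_k\Bigr]\\&\ge\sum_{k\ge1}\frac{p_kE_k}{1+\delta}\,(e_k-\omega_k),\end{aligned}$$
where
$$e_k=m_k\left[\delta+(1+\delta)\frac{1-a}{k+a-1}\right]>0 .$$
By (7), $1-a\ge2\delta$ and $a\le2\mu=1-2\delta$. Therefore
$$e_1\ge\mu\delta+(1+\delta)\delta=\tfrac32\delta=\omega_1,$$
$$e_2\ge\frac{\mu(\mu+1)}2\left[\delta+\frac{(1+\delta)\delta}{1-\delta}\right]=\mu\delta\,\frac{\frac32-\delta}{1-\delta}\ge\omega_2 .$$
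For $k\ge3$ we have $e_k>0=\omega_k$. So the last sum is strictly positive, and Lemma 10 finishes the proof. ∎

## 7. Positivity for $2/3<z<1$

Put $z_0=\frac23$ and $y_0=\frac13$. On $[z_0,1]$ define the continuous functions
$$\Lambda(z)=z_0^{a-1}y_0^\beta-(1-a)\int_{z_0}^zt^{a-2}(1-t)^\beta\,dt,$$
$$H_*(z)=\Lambda(z)D(z)-(1-a)\int_z^1t^{a-2}(1-t)^\beta D(t)\,dt .$$
The function $z^{a-1}(1-z)^\beta-\Lambda(z)$ vanishes at $z_0$ and has derivative $\mu z^{a-1}(1-z)^{\beta-1}>0$. Also $D>0$ on $[0,1)$, by Lemma 9(2). So (10) gives
$$H_*(z_0)=H(z_0),\qquad H>H_*\ \text{ on }(z_0,1).$$
It therefore suffices to show that $H_*\ge0$.

The function $\Lambda$ is decreasing. The formula for the incomplete beta function [17, (8.17.8)] gives
$$\int_0^{y_0}y^{b-1}(1-y)^{a-2}\,dy=\frac{y_0^b\,z_0^{a-1}}b\,F\bigl(1,\tfrac s2;b+1;y_0\bigr).$$
Since $s<1$ and $b>\frac12$, we have $(s/2)_k/(b+1)_k\le\frac13$ for $k\ge1$. So the hypergeometric factor is at most $1+\frac13\sum_{k\ge1}3^{-k}=\frac76$. Using $1-a\le\frac52\delta$ from (7), we obtain
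$$\frac{\Lambda(1)}{\Lambda(z_0)}=1-\frac{1-a}b\,y_0\,F\bigl(1,\tfrac s2;b+1;y_0\bigr)\ge1-\frac{35}{36}\cdot\frac\delta b>1-\frac\delta b=\rho.\tag{17}$$
In particular, $\Lambda>0$ on $[z_0,1]$.

At the endpoints, $H_*(z_0)>0$ by Proposition 11, and $H_*(1)=\Lambda(1)D(1)\ge0$.

Suppose that $H_*$ attains its minimum at an interior point $z_*$. We have $H_*'=\Lambda D'$, and the zeros of $D'$ are simple. So $D$ has a local minimum at $z_*$, and $U$ has a local maximum at $y_*=1-z_*\in[y_1,\frac13)$. By Lemma 9(3),
$$(1-a)\int_{z_*}^1t^{a-2}(1-t)^\beta D(t)\,dt\le(1-a)\int_{z_*}^1t^{a-2}(1-t)^\beta\,dt=\Lambda(z_*)-\Lambda(1).$$
Lemma 9(2) and (17) now give
$$H_*(z_*)\ge\Lambda(1)-\Lambda(z_*)U(y_*)\ge\Lambda(1)-\rho\,\Lambda(z_0)>0 .$$

Thus $H_*\ge0$ on $[z_0,1]$, and so $H>0$ on $(0,1)$. This proves Theorem 4, and with it Theorem 1 and Corollary 2. ∎
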